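# Sharp estimates for the degenerate and singular parabolic quenching problem, without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $|Du|^\kappa F(D^2u)-u_t=u^{\gamma-1}$ in $\{u>0\}$, where $0<\gamma<1$. For $\kappa>0$ and convex or concave $F$, Kim and Urbano recently constructed a solution with optimal growth at the free boundary. We prove existence, optimal growth and the sharp pointwise bound $|Du|^{\kappa+2}\le Cu^\gamma$ for every $\kappa>-1$ and every uniformly elliptic $F$. The estimates hold for all solutions satisfying a free boundary condition that is also necessary. For $\kappa>0$ we also prove the sharp bound $|u_t|\le Cu^{\gamma-1}$ and Hölder continuity of $Du$ across the free boundary.

## 1. Introduction

Let $\kappa>-1$ and $0<\gamma<1$. Let $\Omega\subset\mathbb R^n$ be bounded and open, and put $\Omega_T=\Omega\times(-T,0]$. We consider continuous $u\ge0$ with
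$$G(Du,D^2u)-u_t=u^{\gamma-1}\quad\text{in }\{u>0\}\cap\Omega_T. \tag{1.1}$$
Here $G(p,X)=|p|^\kappa F(p,X)$. For $p,q\ne0$ and symmetric $X,Y$ we assume
$$\begin{gathered}F(p,0)=0,\qquad \mathcal M^-(X-Y)\le F(p,X)-F(p,Y)\le\mathcal M^+(X-Y),\\ |F(p,X)-F(q,X)|\le\Lambda\frac{|p-q|}{\max\{|p|,|q|\}}\|X\|,\end{gathered}\tag{H}$$
where $\mathcal M^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$ and $\|\cdot\|$ is the operator norm. The main example is an arbitrary uniformly elliptic $F=F(X)$ with $F(0)=0$. Another is the $\mathsf p$-Laplacian, for any $1<\mathsf p<\infty$, with $\kappa=\mathsf p-2$.

A constant is *universal* if it depends only on $n,\lambda,\Lambda,\kappa,\gamma$. We write $z=(x,t)$ and
$$\alpha=\frac{\kappa+2}{\kappa+2-\gamma},\qquad\theta=\alpha(2-\gamma),\qquad d(z,z')=|x-x'|+|t-t'|^{1/\theta},$$
so that $1<\alpha<\theta$. We set $Q_r^\theta(z_0)=B_r(x_0)\times(t_0-r^\theta,t_0]$.

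### Known results

The best previous result is Theorem 1.1 of Kim and Urbano [KU2]. For $\kappa>0$ and convex or concave $F=F(X)$, they construct one solution $0\le u\le M$ of the Dirichlet problem such that
$$\sup_{Q_r^\theta(z_0)}u\le C\Big[1+(M/R^\alpha)^{\frac{\kappa+2-\gamma}{2-\gamma}}\Big]r^\alpha,\qquad 0<r\le R, \tag{1.2}$$
whenever $u(z_0)=0$ and $Q_R^\theta(z_0)\Subset\Omega_T$. They also prove the forward-in-time version and non-degeneracy. Their pointwise gradient bound is $|Du|^{\kappa+2}\le Cu^a$ with a small $a\le\gamma/2$. They remark that the method adapts to quasilinear operators with $\kappa>0$, and they leave $-1<\kappa<0$ to future work.

For $\kappa=0$ and $1$-homogeneous $F$, almost optimal growth was proved in [ASU] and optimal growth in [KU1]. For the heat operator see [AS]. Dao and Díaz [DD] obtained the sharp gradient bound for the $\mathsf p$-Laplacian with $\mathsf p>2$ in one dimension.

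Convexity is a restriction even for $v_t=|Dv|^\kappa F(D^2v)$. The gradient Hölder estimate of [LLY] and the time-Lipschitz estimate of [LLYZ] both assume that $F$ is convex or concave. Wang [Wa] obtains gradient Hölder estimates without this assumption when $|\kappa|+\Lambda/\lambda-1$ is small.

### New results

We use the following free boundary condition.

> **(FB)** If $u(z_0)=0$ and $\phi\in C^2$ touches $u$ from below at $z_0$, then $D\phi(z_0)=0$.

For $\delta\ge0$, let $\mathcal S_\delta$ be the class of continuous $u\ge0$ that satisfy (FB) and, for some $G$ as above,
$$0\le G(Du,D^2u)-u_t\le\delta u^{\gamma-1}\quad\text{in }\{u>0\}$$
in the viscosity sense.

**Theorem 1.** *Let $\kappa>-1$, and let $u\in\mathcal S_\delta(\Omega_T)$ satisfy $u\le M$. Put*
$$N(x,t)=\delta+\frac{M^{\kappa+2-\gamma}}{\operatorname{dist}(x,\partial\Omega)^{\kappa+2}}+\frac{M^{2-\gamma}}{t+T}.$$
*There is a universal $C$ such that, for all $z,z'\in\Omega_T$,*
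$$u(z)\le\max\Big\{2u(z'),\ \big(CN(z)|x-x'|^{\kappa+2}\big)^{\frac1{\kappa+2-\gamma}},\ \big(CN(z)|t-t'|\big)^{\frac1{2-\gamma}}\Big\}. \tag{1.3}$$
*Moreover, $u^{1/\alpha}$ is locally Lipschitz in $x$, and*
$$|Du|^{\kappa+2}\le CNu^\gamma\quad\text{a.e.} \tag{1.4}$$

**Theorem 2.** *Let $\kappa>-1$, let $\Omega$ satisfy the exterior ball condition, and let $0\le\varphi\in C(\partial_p\Omega_T)$. Then (1.1) has a solution $u\in C(\overline{\Omega_T})$ that satisfies (FB), $0\le u\le\max\varphi$, and $u=\varphi$ on $\partial_p\Omega_T$.*

The next statement uses a known elliptic estimate.

> **(E)** Let $\kappa>0$ and $F=F(X)$. There is a universal $\sigma_0\in(0,1)$ such that solutions of $|Dv|^\kappa F(D^2v)=g\in C(B_1)$ satisfy $\|v\|_{C^{1,\sigma_0}(B_{1/2})}\le C(\|v\|_\infty+\|g\|_\infty^{1/(1+\kappa)})$ [IS, Theorem 1]. If $F$ is convex or concave, one can take $\sigma_0=1/(1+\kappa)$ [ART, Corollary 3.2].

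**Theorem 3.** *Let $\kappa>0$, and let $u\le M$ satisfy (1.1) and (FB). Define $N$ with $\delta=1$.*

1. *The function $u^{2-\gamma}$ is locally Lipschitz in $t$, and $|u_t|\le CNu^{\gamma-1}$ a.e. in $\{u>0\}$, with $C$ universal.*
2. *If $F=F(X)$, then $|Du(z)-Du(z')|\le C'd(z,z')^\sigma$ in each $Q'\Subset\Omega_T$, where $\sigma=\min\{\sigma_0,\alpha-1\}$ and $C'$ also depends on $M,Q',\Omega_T$. In particular, $\sigma=\alpha-1$ if $F$ is convex or concave.*
3. *Every bounded solution of $v_t=|Dv|^\kappa F(D^2v)$ is locally Lipschitz in $t$ and locally $C^{1,\sigma_0}$ in $x$. No convexity or smoothness of $F$ is needed.*

**Corollary 4.** *Let $\kappa>-1$, and let $u$ satisfy (1.1) and (FB). Then $\sup_{Q_r^\theta(z_0)}u\asymp r^\alpha$ for small $r$, locally uniformly in $z_0\in\partial\{u>0\}\cap\Omega_T$. The free boundary is locally porous for the metric $d$ and has Lebesgue measure zero.*

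**Comparison with [KU2].** Let $\kappa\ge0$ and $u(z_0)=0$. Apply (1.3) in $B_R(x_0)\times(t_0-R^\theta,t_1]$, with $t_1\ge t_0$ and $z'=z_0$. If $|x-x_0|\le r\le R/2$ and $|t-t_0|\le r^\theta$, then $N(z)\le C[1+(M/R^\alpha)^{\kappa+2-\gamma}]$. This gives (1.2) and its forward version, the case $r>R/2$ being trivial.

So Theorems 1 and 2 contain the main theorem of [KU2], remove convexity, and add the range $-1<\kappa\le0$. They also estimate all solutions satisfying (FB), which matters because quenching problems can have several solutions [Wi]. We do not prove Theorem 3 for $\kappa\le0$.

**Sharpness.** For $F=\operatorname{tr}$, consider the solutions $c(x_1)_+^\alpha$ and $((2-\gamma)(t_*-t))_+^{1/(2-\gamma)}$. They show that the exponents in (1.3), (1.4) and Theorem 3(1), and the exponent $\alpha-1$, are optimal.

Any superlinear spatial growth bound at zeros implies (FB), so (FB) is necessary. It is not automatic. Take $u=u(x_1)$ with $u=0$ for $x_1\le0$ and $(u')^{\kappa+2}=1+\frac{\kappa+2}\gamma u^\gamma$ for $x_1>0$. This solves (1.1) and grows linearly.

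**Method.** We deduce (1.3) from a Liouville theorem by blow-up, in the spirit of [PQS]. As in [KU2], the absorption disappears in the limit. The main new step is a Lipschitz estimate in time, obtained by doubling both space and time. It is a viscosity counterpart, in the sense of [IL] and [B], of the Bernstein argument of [LLYZ], and it needs no smooth approximations. Our spatial cut-off works only for $\kappa>0$. In the Liouville theorem we localize instead by the height of the solution, a device familiar from mean curvature flow [SS].

## 2. Preliminaries

### Viscosity solutions

Test functions are $C^2$, and touching at $z_0$ is understood in a backward neighbourhood $B_r(x_0)\times(t_0-r,t_0]$. For differential inequalities this is equivalent to the usual convention, by adding $\pm\eta/(t_0-t)$ to the test function.

At critical points we follow Ohnuma and Sato [OS]. Call $f\in C^2[0,\infty)$ *flat* if $f(0)=f'(0)=0$, $f'>0$ on $(0,\infty)$, and
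$$f'(r)^\kappa\big(|f''(r)|+f'(r)/r\big)\to0\quad\text{as }r\to0.$$
Call $\phi$ *admissible* at $z_0$ if either $D\phi(z_0)\neq0$, or $|\phi(x,t)-\phi(x_0,t)|\le f(|x-x_0|)$ near $z_0$ for some flat $f$. We set $G(0,X)=0$ and require the viscosity inequalities for admissible test functions.

If $\kappa>0$, then $r^2$ is flat. Hence all test functions may be used, and this is the definition of [CIL] and [KU2]. For $\kappa=0$ the equivalence with the usual definition goes back to [BG].

The operators satisfying (H) form a compact family under locally uniform convergence on $\{p\ne0\}$. The viscosity inequalities are stable when $u_j\to u$ locally uniformly, $G_j\to G$ in this sense, and $|G_j(p,X)|\le C|p|^\kappa\|X\|$. Indeed, if $D\phi(z_0)=0$, replace $\phi$ by
$$\phi(x_0,t)\pm\big(2f(|x-x_0|)+(t-t_0)^2\big). \tag{2.1}$$
This function touches strictly and is admissible at every point. Along it, $G_j\to0$ as $x\to x_0$, uniformly in $j$.

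We fix $k>2$ so large that $\mu=\frac{k-2}{k-1}$ satisfies
$$\mu>\max\{\gamma,-\kappa\},\qquad\text{and}\qquad\mu\ge1-\kappa\ \text{ if }\kappa>0. \tag{2.2}$$
Then $r^k$ is flat.

### Structure and scaling

By (H),
$$|G(p,X)-G(p,Y)|\le C|p|^\kappa\|X-Y\|,\qquad G(p,Y)-G(p,X)\ge\lambda|p|^\kappa\|Y-X\|\ \text{ if }X\le Y. \tag{2.3}$$
If $|p-q|\le|q|/2$, or if $\kappa>0$ and $p,q$ are not both zero, then also
$$|G(p,X)-G(q,X)|\le CP^{\kappa-1}|p-q|\,\|X\|,\qquad P=\max\{|p|,|q|\}. \tag{2.4}$$
For $b>0$ put $G_b(p,X)=b^{-1}G(bp,bX)$. Then $b^{-\kappa}G_b$ has the structure (H), and $b\mapsto G_b$ is locally Lipschitz with
$$|\partial_bG_b(p,X)|\le Cb^{\kappa-1}|p|^\kappa\|X\|. \tag{2.5}$$
If $u=J(W)$ with $J\in C^2$ and $b=J'(W)>0$, then
$$G(Du,D^2u)-u_t=b\Big[G_b\big(DW,\ D^2W+b^{-1}J''(W)\,DW\otimes DW\big)-W_t\Big]. \tag{2.6}$$
Such substitutions preserve admissibility, so (2.6) applies to viscosity inequalities.

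For $m,N>0$, the *$(m,N)$-rescaling* of $u$ at $z_0$ is
$$v(x,t)=\frac{u(x_0+\rho x,\ t_0+\tau t)}m,\qquad\rho^{\kappa+2}=\frac{m^{\kappa+2-\gamma}}N,\quad\tau=\frac{m^{2-\gamma}}N.$$
It replaces $F$ by $\rho^2m^{-1}F(mp/\rho,mX/\rho^2)$, which satisfies (H), and it replaces $\delta$ by $\delta/N$. For $(m,N)=(R^\alpha,1)$ we get $\rho=R$ and $\tau=R^\theta$.

### The theorem of sums

We apply [CIL, Theorem 3.2] in the variables $(x,t)$ and $(y,s)$ and keep the spatial blocks. Suppose that $W(x,t)-W(y,s)-\Phi$ has a local maximum relative to $\{t,s\le0\}$, with $\Phi\in C^2$. Then for every $\iota>0$ there are $\tilde X,\tilde Y$ with
$$\operatorname{diag}(\tilde X,-\tilde Y)\le D^2_{(x,y)}\Phi+\iota I$$
such that $(\Phi_t,D_x\Phi,\tilde X)$ is a limiting superjet of $W$ at $(x,t)$ and $(-\Phi_s,-D_y\Phi,\tilde Y)$ is a limiting subjet at $(y,s)$. We use this only at gradients where $G$ is continuous.

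The next lemma is a variant of [IL, Lemma III.1].

**Lemma 2.1.** *Let $Z\ge0$, and suppose that $X\xi\cdot\xi-Y\xi'\cdot\xi'\le Z|\xi-\xi'|^2$ for all $\xi,\xi'$. Put $H=\max\{\|X\|,\|Y\|\}$ and $K=\|Y-X\|$. Then*
$$X\le Y,\qquad X\le ZI,\qquad Y\ge-ZI,\qquad H\le K+\sqrt{ZK}.$$
*If moreover $K\le\vartheta H$ with $\vartheta>0$, then $\min\{H,Z\}\le4\vartheta Z$.*

*Proof.* The first three claims follow by taking $\xi=\xi'$, $\xi'=0$ and $\xi=0$.

For a unit vector $e$, let $a=Xe\cdot e$ and $b=Ye\cdot e$. The form $Z(s-t)^2-as^2+bt^2$ is nonnegative, so its determinant gives $ab\le Z(b-a)\le ZK$. Hence $a^2\le ZK+|a|K$ and $b^2\le ZK+|b|K$, which gives the bound on $H$.

The last claim is trivial if $\vartheta\ge\frac12$. Otherwise $H/2\le\sqrt{Z\vartheta H}$, so $H\le4\vartheta Z$. ∎

## 3. Compactness

Let $J_\varepsilon(s)=s+\varepsilon s^{1+\gamma}$ and $J=J_1$. Suppose $u\in\mathcal S_\delta$, $u\le M$ and $2\varepsilon M^\gamma\le1$. Put $W=J_\varepsilon^{-1}(u)$ and $b=J_\varepsilon'(W)\in[1,2]$. Since $0\le W\le u$ and the two functions have the same zeros, $W$ satisfies (FB). By (2.3) and (2.6), in $\{W>0\}$ we have
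$$W_t\le G_b(DW,D^2W)+C\varepsilon W^{\gamma-1}|DW|^{\kappa+2}, \tag{3.1}$$
$$W_t\ge G_b(DW,D^2W)+\big(c\varepsilon|DW|^{\kappa+2}-\delta\big)W^{\gamma-1}. \tag{3.2}$$
Thus the singular term in (3.2) has a good sign wherever the gradient is not small.

For the existence proof we also need truncated operators
$$\tilde G=\chi(|p|)\,G,\qquad\chi\text{ continuous},\quad0\le\chi\le1,\quad\chi=1\text{ on }[1,\infty). \tag{3.3}$$
The choice $\chi\equiv1$ is allowed.

**Lemma 3.1 (barriers).** *Let $0<\eta\le a\le M$ and $\Psi=A|x-x_0|^k+B(t-t_0)$, where $|x-x_0|\le R_0$. If $A\ge A_0(\eta,M)$ and $B\ge B_0(A,\eta,M,R_0)$, then $\tilde G(D\Psi,D^2\Psi)<\Psi_t$, and $\ell=J(a-\Psi)$ satisfies*
$$\tilde G(D\ell,D^2\ell)-\ell_t>\ell^{\gamma-1}\quad\text{in }\{\Psi<a\}\cap\{0\le B(t-t_0)\le a/2\}.$$

*Proof.* Since $r^k$ is flat, $|D\Psi|^\kappa\|D^2\Psi\|\le C(A,R_0)$. This gives the first claim, and also
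$$\tilde G(D\ell,D^2\ell)-\ell_t-\ell^{\gamma-1}\ge B-C(A,M,R_0)+\big(c\,\chi(|D\ell|)\,|D\Psi|^{\kappa+2}-1\big)(a-\Psi)^{\gamma-1}.$$
If $a-\Psi<a/4$, then $A|x-x_0|^k\ge a/4$. Hence $|D\ell|\ge|D\Psi|\ge A^{1/k}(\eta/4)^{1-1/k}$, and the last term is nonnegative for large $A$. If $a-\Psi\ge a/4$, that term is at least $-(\eta/4)^{\gamma-1}$. Now take $B$ large. ∎

**Lemma 3.2.** *Let $Q=B_R\times(-T,0]$, let $Q'\Subset Q$ be a cylinder with the same top, and let $u\in\mathcal S_1(Q)$ satisfy $u\le M$. Then in $Q'$ the function $u$ is Lipschitz in $x$ and uniformly continuous in $t$. The Lipschitz constant and the modulus depend only on $M,Q,Q'$ and universal constants. The same holds with $\tilde G$ in place of $G$.*

*Proof.* **Step 1: the Ishii–Lions inequality.** Choose $Q'\Subset Q''\Subset Q$. Let $\omega$ be continuous and nondecreasing, with $\omega(0)=0$, and smooth on $(0,1)$ with $\omega'\ge\frac12$ and $\omega''<0$ there. Let $W=J_\varepsilon^{-1}(u)$. We take $\varepsilon$ small and then $L$ large. The constants $C$ below depend on neither.

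Suppose that $W(x_0,t_0)-W(y_0,t_0)>L\omega(|x_0-y_0|)$ for two points of $Q'$. Maximize $W(x,t)-W(y,s)-\Phi$ over $\overline{Q''}\times\overline{Q''}$, where
$$\Phi=L\omega(|x-y|)+\Gamma|x-x_0|^2+\Gamma(t-t_0)^2+j(t-s)^2.$$
At a maximum point put $r=|x-y|$ and $m=W(x,t)-W(y,s)$. Then $r\le2M/L$, and $m$ has a positive lower bound independent of $j$. For a fixed large $\Gamma=\Gamma(M,Q',Q'')$ and for large $L$ and $j$, both points avoid $\partial_pQ''$, and $r>0$.

Let $p=D_x\Phi$, $q=-D_y\Phi$ and $Z=|q|/r$. Let $b_1,b_2$ be the values of $b$ at $(x,t)$ and $(y,s)$. Since $m\ge\Phi$ and $\omega$ is concave on $[0,1]$,
$$|q|=L\omega'(r)\ge L/2,\qquad r|q|\le m,\qquad|p-q|\le C\sqrt m,\qquad|b_1-b_2|\le2\varepsilon m^\gamma.$$
By (FB), $W(y,s)>0$. Also $W(x,t)\ge m$. For large $L$ we have $c\varepsilon|q|^{\kappa+2}\ge1$ and $|p|,|q|>1$. So the last term of (3.2) can be dropped, and $\chi$ plays no role.

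The theorem of sums gives jets with matrices $X+(2\Gamma+1)I$ and $Y-I$, where $X,Y$ satisfy the hypothesis of Lemma 2.1. Testing the matrix inequality with $\xi=-\xi'=(x-y)/r$ gives $K\ge L|\omega''(r)|$. Since $|\Phi_t+\Phi_s|\le C$, (3.1) and (3.2) yield
$$G_{b_2}(q,Y)-G_{b_1}(p,X)\le C+C|q|^\kappa+C\varepsilon m^{\gamma-1}|q|^{\kappa+2}.$$
By (2.3)–(2.5), the left side is at least $|q|^\kappa(cK-C\vartheta H)$, where $\vartheta=\varepsilon m^\gamma+\sqrt m/L$. We also have $1+|q|^{-\kappa}\le2|q|=2rZ$ and $m^{\gamma-1}|q|^2\le m^\gamma Z$. Hence
$$K\le C\vartheta\big(K+\sqrt{ZK}\big)+C(r+\varepsilon m^\gamma)Z.$$
As $\vartheta$ is small, $K\le C(\vartheta^2+r+\varepsilon m^\gamma)Z$. Using $r\le2m/L$ and $m\le M$, we obtain
$$\frac{r|\omega''(r)|}{\omega'(r)}\le\frac KZ\le C\Big(\varepsilon+\frac1L\Big)m^\gamma. \tag{3.4}$$
Letting $j\to\infty$, the outer inequality holds for two points with $t=s$ and $0<r\le2M/L$.

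**Step 2: the Lipschitz bound.** For $\omega=\sqrt r$, the left side of (3.4) equals $\frac12$. This is impossible for small $\varepsilon$ and large $L$. So $u$ is $\frac12$-Hölder in $x$ on every interior cylinder, in particular on $\overline{Q''}$.

Now take $\omega=r-\frac14r^{1+\gamma/4}$ on $[0,1]$, extended by a constant. Since $m\le C\sqrt r$, (3.4) gives $r^{\gamma/4}\le Cr^{\gamma/2}$. This contradicts $r\le2M/L$ for large $L$. So $u$ is Lipschitz in $x$ on every interior cylinder.

**Step 3: continuity in time.** Fix $z_0\in Q'$ and $\eta\in(0,1)$. Choose $r_0=r_0(Q',Q'')$ with $\overline{B_{r_0}(x_0)}\times[t_0,0]\subset Q''$. Take $\Psi$ as in Lemma 3.1, with $A$ so large that
$$Ar_0^k>M,\qquad|u(x,t_0)-u(z_0)|<\eta+A|x-x_0|^k\ \text{ in }\overline{B_{r_0}(x_0)}.$$
Then $u<u(z_0)+\eta+\Psi$ in this cylinder. Indeed, a first contact point would lie in $\{u>0\}$, where it contradicts Lemma 3.1.

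If $u(z_0)\ge\eta+J(\eta)$, define $a\ge\eta$ by $J(a)=u(z_0)-\eta$. We claim that $J^{-1}(u)>a-\Psi$ as long as $B(t-t_0)\le a/2$. This holds on the parabolic boundary, because $J'\ge1$ and $Ar_0^k>a$. Consider a first contact point.

- If $u>0$ there, then $\ell$ is admissible and touches $u$ from below, contradicting Lemma 3.1.
- If $u=0$ there, then $\Psi=a$, so $x\ne x_0$. Then $a-\Psi$ touches $u$ from below with nonzero gradient, contradicting (FB).

This proves the claim. If instead $u(z_0)<\eta+J(\eta)\le3\eta$, the bound $u\ge0$ suffices. In all cases $|u(x_0,t)-u(z_0)|\le C\eta$ for $0\le t-t_0\le\eta/(2B)$. ∎

**Lemma 3.3.** *Let $u_j\in\mathcal S_{\delta_j}$, with operators $G_j\to G$ and with $\delta_j\to0$. If $u_j\to V$ locally uniformly, then $V_t=G(DV,D^2V)$ in the whole domain.*

*Proof.* In $\{V>0\}$ this follows from stability. Let $V(z_0)=0$. A function touching from above at $z_0$ has $D\phi=0$ and $\phi_t\le0$ there, so $V$ is a subsolution. Now let $\phi$ touch $V$ strictly from below at $z_0$.

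Suppose $D\phi(z_0)\ne0$. Choose $\varepsilon_j\to0$ with $\delta_j/\varepsilon_j\to0$. Then $W_j=J_{\varepsilon_j}^{-1}(u_j)\to V$, so vertical translates of $\phi$ touch $W_j$ from below at points $z_j\to z_0$. By (FB), $W_j(z_j)>0$. For large $j$ the last term in (3.2) is nonnegative, and $b\to1$. Thus $\phi_t\ge G(D\phi,D^2\phi)$ at $z_0$.

Suppose $D\phi(z_0)=0$. By (2.1) we may take $\phi=h(t)-f(|x-x_0|)$ with $f$ flat. Assume that $h'(t_0)<0$. Then $V(x_0,t)\ge h(t)>0$ for $t<t_0$ close to $t_0$. As $\eta\to0$, the function $V-\phi+\eta/(t_0-t)$ has local minimum points $z_\eta\to z_0$ with $t_\eta<t_0$. At $z_\eta$, either $D\phi\ne0$ or $V>0$. The cases already proved give
$$h'(t_\eta)\ge G(D\phi,D^2\phi)(z_\eta)\to0,$$
a contradiction. ∎

## 4. Lipschitz estimates in time and a Liouville theorem

**Proposition 4.1.** *Let $\kappa>0$, and let $W_t=G(DW,D^2W)-g(W)$ in $B_3\times(-3,0]$. Suppose that $L_0\ge1$ bounds the oscillation of $W$, its spatial Lipschitz constant, and both $|g|$ and $\operatorname{Lip}g$ on the range of $W$. Then*
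$$|W(x,t)-W(x,s)|\le C(L_0)|t-s|\qquad\text{for }x\in B_{1/2},\ t,s\in[-\tfrac12,0].$$

**Proposition 4.2.** *Let $\kappa>-1$. Let $U\ge1$ solve $U_t=G(DU,D^2U)$ in $\mathbb R^n\times(-\infty,0]$, and suppose that*
$$U(z)\le C_0\big(U(z')+d(z,z')^\alpha\big)\quad\text{for all }z,z'. \tag{4.1}$$
*Then $U$ is constant.*

In this section, constants may depend on $L_0$ and $C_0$.

### The test function

We treat two settings together.

- *Local:* $\psi=(1-|x|^2)^{-2}+(1+t)^{-1}$, with $x\in B_1$ and $y\in B_3$.
- *Global:* $\psi=(1+t)^{-1}$, with $x,y\in\mathbb R^n$.

In both, $t\in(-1,0]$ and $s\in[-2,0]$, and
$$\psi\ge1,\qquad|D\psi|\le C\psi^{3/2},\qquad\|D^2\psi\|+|\psi_t|\le C\psi^2.$$
Assume that $W$ is continuous and $L_0$-Lipschitz in $x$, and that $|W(x,t)-W(x,s)|\le L_0$. For $h>0$ put
$$r=|x-y|,\qquad w=L\psi(x,t)(|t-s|+h),\qquad S=(r^k+w^k)^{1/k},\qquad\Phi=2L_0S.$$
We aim to prove that
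$$W(x,t)-W(y,s)\le\Phi\quad\text{everywhere} \tag{4.2}$$
for some $L\le C$ independent of $h$. Taking $x=y$ and letting $h\to0$ then gives a Lipschitz bound in time.

We have $\Phi\ge2L_0r$ and $\Phi\ge L_0(r+w)$. So wherever $W(x,t)-W(y,s)\ge\Phi$,
$$r\le1,\qquad L_0w\le|W(x,t)-W(x,s)|\le L_0. \tag{4.3}$$
At such points $w\le1$, $0<|t-s|\le1/L$ and $\psi\le1/(Lh)$. In particular, (4.2) holds for $L>1/h$.

Let $L$ be the least number $\ge2$ for which (4.2) holds. We may assume that $L$ is large. In the local setting, (4.3) confines the points that violate (4.2) for $L'\uparrow L$ to a compact set. So equality holds in (4.2) at a *contact point* with $|x|<1$, $|y|<2$, $t>-1$ and $s>-2$. In the global setting we will obtain a contact point after translations.

Near a contact point $\Phi$ is $C^2$, since $t\ne s$. Put $p=D_x\Phi$, $q=-D_y\Phi$ and $\tau=-\Phi_s$. The spatial Lipschitz bound gives $|p|,|q|\le L_0$. Since $|q|=2L_0(r/S)^{k-1}$, we get $(r/S)^k\le\frac12$. Hence $S\le2w$ and $\frac12\le\partial S/\partial w\le1$. Therefore
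$$|\tau|\ge L\psi,\qquad|\Phi_t-\tau|\le Cw\psi,\qquad|p-q|\le Cw\psi^{1/2},\qquad0<W(x,t)-W(y,s)\le Cw. \tag{4.4}$$
By concavity of the $k$-th root, $D^2S\le\frac1kS^{1-k}D^2(r^k+w^k)$. Thus
$$D^2_{(x,y)}\Phi\,(\xi,\xi')\cdot(\xi,\xi')\le Z|\xi-\xi'|^2+E|\xi|^2,\qquad Z=\frac{C|q|^\mu}w,\quad E=Cw\psi. \tag{4.5}$$
In the global setting $p=q$, and we take $E=0$.

The theorem of sums gives jets with matrices $X+(E+\iota)I$ and $Y-\iota I$, where $X,Y$ satisfy the hypothesis of Lemma 2.1. We use the notation $H,K$ of that lemma.

### Proof of Proposition 4.1

Take $\iota=w$ and $P=\max\{|p|,|q|\}\le L_0$. Since $\kappa>0$, $G$ is continuous. The viscosity inequalities, (2.3) and (4.4) give
$$G(p,X)\ge\tau+g(W(x,t))-Cw\psi,\qquad G(q,Y)\le\tau+g(W(y,s))+Cw. \tag{4.6}$$
We have $X\le\min\{H,Z\}I$ and $Y\ge-\min\{H,Z\}I$. Use the first inequality of (4.6) if $\tau>0$, and the second if $\tau<0$. Since $L$ is large and $w\le1\le\psi$, we obtain
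$$L\psi\le CP^\kappa\min\{H,Z\}. \tag{4.7}$$
In particular, $P>0$ and $\psi\le CP^\kappa H$.

Now subtract the inequalities in (4.6). By (2.3), (2.4), (4.4) and the Lipschitz bound on $g$,
$$\lambda P^\kappa K\le Cw\psi+CP^{\kappa-1}w\psi^{1/2}H\le CP^{\kappa-1}w\psi^{1/2}H.$$
So Lemma 2.1 applies with $\vartheta=Cw\psi^{1/2}/P$. By (4.7), (4.5) and (2.2),
$$L\psi\le CP^\kappa\vartheta Z\le CP^{\kappa+\mu-1}\psi^{1/2}\le C\psi^{1/2}.$$
Hence $L\le C$. ∎

### Proof of Proposition 4.2

**Step 1: bounds for $W=\log U$.** Given $z_0$, let $R^\alpha=U(z_0)$. By (4.1), the $(R^\alpha,1)$-rescaling of $U$ at $z_0$ is a positive solution bounded by $C$ in $B_2\times(-2,0]$. Lemma 3.2 gives, for some $L_0=L_0(C_0)\ge1$,
$$\limsup_{x\to x_0}\frac{|W(x,t_0)-W(z_0)|}{|x-x_0|}\le L_0U(z_0)^{-1/\alpha}\le L_0. \tag{4.8}$$
By (4.1), after enlarging $L_0$, we have $|W(x,t)-W(x,s)|\le L_0$ for $t,s\in[-2,0]$. Now apply the time modulus of Lemma 3.2 to the rescaling at $(x,\max\{t,s\})$. It shows that, uniformly for such $t,s$,
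$$|W(x,t)-W(x,s)|\to0\quad\text{as }U(x,t)\to\infty. \tag{4.9}$$

**Step 2: a contact point.** We use the global setting. Let $(x_j,t_j,y_j,s_j)$ violate (4.2) with constants $L_j\uparrow L$. By (4.3), $|W(x_j,t_j)-W(x_j,s_j)|\ge h$. By (4.9), $U(x_j,t_j)$ is therefore bounded.

By (4.1) and Lemma 3.2, a subsequence of $U(x_j+\cdot,\cdot)$ converges locally uniformly. The limit satisfies the hypotheses of the proposition. Its logarithm satisfies (4.2) with the same $L$, and by (4.3) it has a contact point. To bound $L$, we may replace $U$ by this limit.

**Step 3: $L\le C$.** By (2.6),
$$W_t=G_U(DW,\ D^2W+DW\otimes DW).$$
If $p=0$, then $x=y$. Since $0\le S-w\le w^{1-k}r^k$ and $w$ is independent of $x$ and $y$, the function $\Phi$ is admissible in each pair of variables. Hence $\Phi_t\le0\le\tau$, and (4.4) gives $L\le C$.

Let $p\ne0$. Put $b_1=U(x,t)$, $b_2=U(y,s)$ and $a=(b_1|p|)^\kappa$. By (4.4), $0<\log(b_1/b_2)\le Cw\le C$. By (4.8), $|p|\le L_0b_1^{-1/\alpha}$. Since $\kappa+\mu>0$ and $\kappa(\alpha-1)<\gamma<\mu$,
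$$a|p|^\mu\le Cb_1^{(\kappa(\alpha-1)-\mu)/\alpha}\le C,\qquad\text{and hence}\qquad a|p|^2\le C. \tag{4.10}$$
With $\iota=w/a$, the viscosity inequalities give
$$G_{b_1}(p,X+p\otimes p)\ge\tau-Cw\psi,\qquad G_{b_2}(p,Y+p\otimes p)\le\tau+Cw.$$
As in (4.7), and using $a|p|^2\le C$, we get $L\psi\le Ca\min\{H,Z\}$. In particular, $1\le\psi\le CaH$. Subtracting the two inequalities and using (2.3) and (2.5),
$$\lambda aK\le Cw\psi+Cwa(H+|p|^2)\le CwaH.$$
Lemma 2.1 with $\vartheta=Cw$, together with (4.5) and (4.10), now gives
$$L\psi\le CawZ\le Ca|p|^\mu\le C.$$
We have proved that every $U$ as in the proposition satisfies
$$|\log U(x,t)-\log U(x,s)|\le C(C_0)|t-s|\quad\text{for }t,s\in[-\tfrac12,0].$$

**Step 4: $U$ is stationary.** The functions $1+R^{-\alpha}U(Rx,R^\theta t)$ satisfy the hypotheses with the same $C_0$. So for fixed $x,t,s$ and large $R$,
$$\big|\log(1+R^{-\alpha}U(x,t))-\log(1+R^{-\alpha}U(x,s))\big|\le CR^{-\theta}|t-s|.$$
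Multiply by $R^\alpha$ and let $R\to\infty$. Since $\alpha<\theta$, we get $U(x,t)=U(x,s)$.

**Step 5: $U$ is constant.** We now have $\mathcal M^-(D^2U)\le0\le\mathcal M^+(D^2U)$ for test functions with nonzero gradient. We remove this restriction as in [IS, Lemma 6].

Suppose that $\phi=U(0)+\frac12Ax\cdot x$ touches $U$ strictly from below at $0$, and that $\mathcal M^-(A)>0$. Let $e$ be a unit eigenvector of $A$ with positive eigenvalue. For small $\eta>0$, the function $U-\phi-\eta|x\cdot e|$ has a local minimum at some $x_\eta$ near $0$. Choose the sign of $e$ so that $x_\eta\cdot e\ge0$. Then a vertical translate of $\phi+\eta\,x\cdot e$ touches $U$ from below at $x_\eta$, with positive derivative in the direction $e$. Hence $\mathcal M^-(A)\le0$, a contradiction. The other inequality is symmetric.

The Krylov–Safonov inequality [CC, Theorem 4.3] now gives $\sup_{B_R}(U-\inf U)\le C\inf_{B_R}(U-\inf U)$ for every $R$. Let $R\to\infty$. ∎

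## 5. Proof of Theorem 1

By exhausting $\Omega_T$ with smaller cylinders, we may assume that $u$ is uniformly continuous. Call $(z,z')$ a *bad pair* if $u(z)>2u(z')$, and set
$$\mathcal N_u(z,z')=\min\Big\{\frac{u(z)^{\kappa+2-\gamma}}{|x-x'|^{\kappa+2}},\ \frac{u(z)^{2-\gamma}}{|t-t'|}\Big\}.$$
Estimate (1.3) says that $\mathcal N_u(z,z')\le CN(z)$ for all bad pairs.

Suppose that no universal $C$ works. Then there are functions $u_j$, each with its own operator, domain, constants and weight $N_j(\cdot)$, and numbers $\eta_j>0$, such that
$$\Theta_j:=\sup\Big\{\frac{\mathcal N_{u_j}(z,z')}{N_j(z)}:\ (z,z')\text{ bad},\ u_j(z)\ge\eta_j\Big\}\to\infty.$$
Each $\Theta_j$ is finite, by uniform continuity. Choose a competing pair $(z_j,z_j')$ with
$$n_j:=\mathcal N_{u_j}(z_j,z_j')\ge\tfrac12\Theta_jN_j(z_j).$$
Let $v_j$ be the $(u_j(z_j),n_j)$-rescaling of $u_j$ at $(x_j,\max\{t_j,t_j'\})$, with scales $\rho_j$ and $\tau_j$. Since $u_j(z_j)\le M_j$,
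$$\frac{\delta_j}{n_j}+\Big(\frac{\rho_j}{\operatorname{dist}(x_j,\partial\Omega_j)}\Big)^{\kappa+2}+\frac{\tau_j}{t_j+T_j}\le\frac{N_j(z_j)}{n_j}\le\frac2{\Theta_j}\to0. \tag{5.1}$$
So the absorption coefficients of $v_j$ tend to zero, and the domains of $v_j$ exhaust $\mathbb R^n\times(-\infty,0]$. The images $\zeta_j,\zeta_j'$ of $z_j,z_j'$ lie in $\overline{B_1}\times[-1,0]$, and
$$v_j(\zeta_j)=1,\qquad v_j(\zeta_j')<\tfrac12. \tag{5.2}$$

Fix a compact set $\mathcal K\subset\mathbb R^n\times(-\infty,0]$. By (5.1), for large $j$ we have $N_j\le2N_j(z_j)$ on the preimage of $\mathcal K$. Thus every bad pair of $v_j$ in $\mathcal K$ with $v_j(\zeta)\ge1$ satisfies
$$\mathcal N_{v_j}(\zeta,\zeta')\le2\Theta_jN_j(z_j)/n_j\le4.$$
Therefore
$$v_j(\zeta)\le1+2v_j(\zeta')+Cd(\zeta,\zeta')^\alpha\quad\text{for all }\zeta,\zeta'\in\mathcal K,$$
with $C$ universal. Taking $\zeta'=\zeta_j'$ shows that the $v_j$ are locally bounded.

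By Lemmas 3.2 and 3.3, a subsequence converges locally uniformly to a solution $V\ge0$ of $V_t=G(DV,D^2V)$ in $\mathbb R^n\times(-\infty,0]$, for some $G$ satisfying (H). The function $U=1+V$ satisfies (4.1), so it is constant by Proposition 4.2. This contradicts (5.2) and proves (1.3).

Now let $m=u(z_0)>0$. Let $v$ be the $(m,C_1N(z_0))$-rescaling of $u$ at $z_0$, where $C_1$ is a large universal constant. As in (5.1), $v$ is defined in $B_4\times(-4,0]$, and $N\le2N(z_0)$ on the preimage of this cylinder. Apply (1.3) first with $z=z_0$ and then with $z'=z_0$. For $C_1$ large, this gives
$$\tfrac12\le v\le2\quad\text{in }B_4\times(-4,0]. \tag{5.3}$$
By Lemma 3.2, $v$ has a universal spatial Lipschitz bound in $B_3\times(-3,0]$. Scaling back,
$$\limsup_{x\to x_0}\frac{|u(x,t_0)-u(z_0)|}{|x-x_0|}\le\frac{Cm}\rho\le C\big(N(z_0)m^\gamma\big)^{\frac1{\kappa+2}}.$$
Since $1-1/\alpha=\gamma/(\kappa+2)$, the pointwise spatial Lipschitz constant of $u^{1/\alpha}$ is at most $CN^{1/(\kappa+2)}$ on $\{u>0\}$. As $u^{1/\alpha}$ is continuous and vanishes elsewhere, it is locally Lipschitz in $x$. At zeros, (1.3) gives $Du=0$. This proves (1.4). ∎

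## 6. Proof of Theorem 3

**Lemma 6.1.** *In Proposition 4.1, suppose that $F=F(X)$. Then in $B_{1/16}\times[-\frac14,0]$,*
$$|DW(x,t)-DW(y,s)|\le C(L_0)\big(|x-y|^{\sigma_0}+|t-s|^{\sigma_0/(1+\sigma_0)}\big).$$

*Proof.* We reduce to time slices, as in [LLYZ]. Fix $t_0\in(-\frac12,0)$ and put $V=W(\cdot,t_0)$.

Suppose $\phi(x)$ touches $V$ strictly at a point of $B_{1/2}$. Then vertical translates of $\phi(x)\pm j(t-t_0)^2$ touch $W$ at nearby points, where their time derivatives are bounded by Proposition 4.1. Letting $j\to\infty$ gives $|G(DV,D^2V)|\le C_2$ in $B_{1/2}$ in the viscosity sense.

To apply (E) we need a continuous right-hand side. Solve
$$G(DV_j,D^2V_j)=j(V_j-V)\ \text{ in }B_{1/4},\qquad V_j=V\ \text{ on }\partial B_{1/4}.$$
Comparison and Perron's method apply to this strictly proper equation [CIL, Theorems 3.3 and 4.1]. The supremum of the affine functions below $V$ is a subsolution, and the infimum of those above $V$ is a supersolution. Both attain the boundary values, because the ball is strictly convex.

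Comparison with $V\pm C_2/j$ gives $|j(V_j-V)|\le C_2$. Thus $V_j\to V$ uniformly, and (E) yields $[DV]_{C^{\sigma_0}(B_{1/8})}\le C$. This bound extends to $t_0=0$ by continuity.

Finally, interpolation gives $|DW(x,t)-DW(x,s)|\le C(|t-s|/r+r^{\sigma_0})$ for $x\in B_{1/16}$ and $r\le\frac1{16}$. Take $r=\frac1{16}|t-s|^{1/(1+\sigma_0)}$. ∎

**Part (3).** Add a constant to make $v$ positive, so that $v\in\mathcal S_0$. After rescaling, apply Lemma 3.2, Proposition 4.1 with $g=0$, and Lemma 6.1.

**Part (1).** The function $v$ in (5.3) satisfies the hypotheses of Proposition 4.1, with $g(v)=(C_1N(z_0))^{-1}v^{\gamma-1}$ and a universal $L_0$. Scaling back, the left Dini derivatives of $u$ in $t$ at $z_0$ are bounded in absolute value by
$$Cm/\tau\le CN(z_0)m^{\gamma-1}.$$
So those of $u^{2-\gamma}$ are bounded by $CN$ on $\{u>0\}$. Since $u^{2-\gamma}$ is continuous and vanishes elsewhere, the claim follows.

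**Part (2).** On $Q'$ we have $1\le N\le C'$. Let $z,z'\in Q'$ be distinct, with $t'\le t$. Put $d=d(z,z')$ and $R=u(z)^{1/\alpha}$.

Suppose $d\le c'R$, with $c'$ small. The rescaling (5.3) at $z$ has $\rho\asymp R$ and $\tau\asymp R^\theta$. Lemma 6.1 gives
$$|Du(z)-Du(z')|\le C'R^{\alpha-1}\Big[(d/R)^{\sigma_0}+(d/R)^{\frac{\theta\sigma_0}{1+\sigma_0}}\Big]\le C'R^{\alpha-1-\sigma}d^\sigma\le C'd^\sigma.$$
Here we used $\sigma\le\sigma_0$ and $1+\sigma\le\alpha<\theta$.

Suppose $d>c'R$. Then $u(z),u(z')\le C'd^\alpha$ by (1.3). The pointwise gradient bound of Section 5 gives $|Du(z)|+|Du(z')|\le C'd^{\alpha-1}\le C'd^\sigma$.

The last assertion of (2) holds because $\alpha-1<1/(1+\kappa)$. ∎

## 7. Proof of Theorem 2

Let $M=\max\varphi$, and extend the lateral data constantly in time up to $t=1$. For $\varepsilon,\nu\in(0,1)$ choose:

- $G^\nu=\chi_\nu(|p|)G$ as in (3.3), with $\chi_\nu=0$ on $[0,\nu/2]$ and $\chi_\nu=1$ on $[\nu,\infty)$;
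- a Lipschitz function $g_\varepsilon$ that vanishes on $(-\infty,\varepsilon]$ and satisfies $0\le g_\varepsilon(s)\le s^{\gamma-1}$ for $s>0$, with $g_\varepsilon(s)=s^{\gamma-1}$ for $s\ge2\varepsilon$.

Put $\varphi_\varepsilon=\max\{\varphi,\varepsilon\}$, and consider
$$G^\nu(Du,D^2u)-u_t=g_\varepsilon(u)\ \text{ in }\Omega\times(-T,1),\qquad u=\varphi_\varepsilon\ \text{ on the parabolic boundary}. \tag{7.1}$$
The operator $G^\nu$ is continuous, degenerate elliptic and independent of $(x,t)$, and $g_\varepsilon$ is globally Lipschitz. Under these hypotheses the comparison principle holds for semicontinuous sub- and supersolutions [KU2, Lemma 3.1]. The constants $\varepsilon$ and $\max\{M,\varepsilon\}$ are a subsolution and a supersolution.

**Barriers.** Fix a point $z_0$ of the parabolic boundary and $\eta>0$. We will choose $\Psi\ge0$, independent of $\varepsilon$ and $\nu$, with $\Psi(z_0)=0$ and
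$$|\varphi-\varphi(z_0)|\le\eta+\Psi\quad\text{on the parabolic boundary}. \tag{7.2}$$
Define $a\ge0$ by $J(a)=(\varphi(z_0)-\eta)_+$, and set
$$\overline V=\varphi_\varepsilon(z_0)+\eta+\Psi,\qquad\underline V=\max\{\varepsilon,\ J((a-\Psi)_+)\}.$$
Since $J'\ge1$, (7.2) gives $\underline V\le\varphi_\varepsilon\le\overline V$ on the parabolic boundary. At $z_0$, both functions are within $\eta$ of $\varphi_\varepsilon(z_0)$.

*Lateral points.* Let $\overline{B_{r_0}(y_0)}\cap\overline\Omega=\{x_0\}$, and put $\beta=r_0^{-l}-|x-y_0|^{-l}$. For large $l$ we have $\mathcal M^+(D^2\beta)\le-c$ and $c\le|D\beta|\le C$ on $\overline\Omega$. Take $\Psi=A\beta+B(t-t_0)^2$, with $A,B$ so large that (7.2) holds.

Now fix $B$ and increase $A$, so that $|D\Psi|\ge1$. With $\ell=J(a-\Psi)$ on $\{\Psi<a\}$, we have
$$G^\nu(D\Psi,D^2\Psi)\le-cA^{\kappa+1},\qquad G^\nu(D\ell,D^2\ell)\ge cA^{\kappa+1}+cA^{\kappa+2}(a-\Psi)^{\gamma-1}.$$
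The time derivatives are bounded independently of $A$, and $\kappa+1>0$. So for large $A$, $\overline V$ is a supersolution and $\underline V$ is a subsolution.

*Initial points.* Take $\Psi=A|x-x_0|^k+B(t+T)$, with $A$ and then $B$ so large that (7.2) and Lemma 3.1 apply. If $a>0$, redefine $\underline V=\varepsilon$ for $B(t+T)>a/2$. This downward jump in time leaves $\underline V$ an upper semicontinuous subsolution. The function $\overline V$ is a supersolution by Lemma 3.1.

**Passage to the limit.** Perron's method [CIL, Sections 4 and 8] gives a continuous solution $u_{\varepsilon,\nu}$ of (7.1). It satisfies $\varepsilon\le u_{\varepsilon,\nu}\le\max\{M,\varepsilon\}$ and lies between all the barriers. The family $\{u_{\varepsilon,\nu}\}$ is equicontinuous on $\overline{\Omega_T}$: at boundary points by the barriers, and elsewhere by Lemma 3.2.

Let $\nu\to0$ along a subsequence. By stability, the limit $u_\varepsilon\ge\varepsilon$ solves $G(Du,D^2u)-u_t=g_\varepsilon(u)$. Being positive, it belongs to $\mathcal S_1$, so it satisfies (1.3).

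Now let $\varepsilon\to0$ along a subsequence. The uniform limit $u$ satisfies $0\le u\le M$, equals $\varphi$ on $\partial_p\Omega_T$, and solves (1.1) by stability. It inherits (1.3), which implies (FB) because $\alpha>1$. ∎

## 8. Proof of Corollary 4

The upper bound is (1.3), applied in an interior cylinder.

For the lower bound we adapt the argument of [KU2, Theorem 1.2]. Let $u(z_0)>0$, $Q_r^\theta(z_0)\Subset\Omega_T$ and $m=\sup_{Q_r^\theta(z_0)}u$. The function
$$u-m\big(r^{-k}|x-x_0|^k+r^{-\theta}(t_0-t)\big)$$
is positive at $z_0$ and nonpositive on the parabolic boundary of $Q_r^\theta(z_0)$. At its maximum $u>0$, so (1.1) gives
$$m^{\gamma-1}\le Cm^{\kappa+1}r^{-\kappa-2}+mr^{-\theta}.$$
That is, $1\le C(m/r^\alpha)^{\kappa+2-\gamma}+(m/r^\alpha)^{2-\gamma}$, and so $m\ge cr^\alpha$. By continuity this also holds when $z_0$ is a free boundary point.

For such a point $z_0$ and small $r$, choose $z\in\overline{Q_r^\theta(z_0)}$ with $u(z)\ge cr^\alpha$. By (1.3), every zero $z'$ of $u$ satisfies $d(z,z')\ge c'r$, with $c'\in(0,1)$ locally uniform. Hence
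$$Q^\theta_{c'r/2}(z)\subset\{u>0\}\cap Q^\theta_{2r}(z_0).$$
This is porosity. The Lebesgue density theorem for the doubling metric $d$ then shows that the free boundary has measure zero. ∎
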